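\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\mG}{\mathcal G}
\newcommand{\mM}{\mathcal M}
\newcommand{\mC}{\mathcal C}
\newcommand{\mA}{\mathcal A}
\newcommand{\mH}{\mathcal H}
\newcommand{\mN}{\mathcal N}
\newcommand{\mP}{\mathcal P}
\newcommand{\be}{\mathbf e}
\newcommand{\id}{\mathrm{id}}

\title[A short proof of a structure theorem]{A short proof of the structure theorem for Host--Kra factors of $\bigoplus_{p\in P}\Z/p\Z$ actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $P$ be a countable multiset of primes. Shalom proved that every ergodic $\bigoplus_{p\in P}\Z/p\Z$-system of order at most $k$ has an $O_k(1)$-extension which is an inverse limit of finite dimensional $k$-step nilpotent systems, each a homogeneous space of its own Host--Kra group. We give a short proof of this theorem (Theorem \ref{main}) which relies on no earlier structure theorem. The obstruction to lifting a transformation is a cubic cocycle. Small cocycles are coboundaries, so only countably many obstructions occur, and one extension removes them all. The same argument applies to arbitrary countable abelian groups (Theorem \ref{general}).
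\end{abstract}
\maketitle

\section{Introduction}
The Host--Kra factors of an ergodic system govern the limits of its multiple ergodic averages. For $\Z$-actions they are inverse limits of nilsystems, by the work of Host and Kra \cite{HK} and Ziegler \cite{Z}. For $\mathbb F_p^\omega$-actions they were described by Bergelson, Tao and Ziegler \cite{BTZ}. Shalom \cite{Sh} treated the groups $\bigoplus_{p\in P}\Z/p\Z$, whose torsion may be unbounded. His proof starts from the structure theorems of \cite{BTZ} and \cite{Sh1}. It then lifts transformations one term of the lower central series at a time, extracting roots of phase polynomials along the way. We prove the same theorem without these ingredients. The results that we quote are the general facts listed in Appendix \ref{background}.

\medskip
\textbf{Conventions.} Probability spaces are standard and null sets are ignored. Compact abelian groups are metrizable and additive, $\T=\mathbb R/\Z$ and $e(\theta)=e^{2\pi i\theta}$. Write $P=(p_i)_{i\in I}$, let $H=\bigoplus_{i\in I}\Z$ with basis $(\be_i)$, and put $G^{(m)}=\bigoplus_{i\in I}\Z/p_i^m\Z$ and $G=G^{(1)}$. A \emph{system} is an ergodic measure preserving action $(X,\mu,(T_g)_{g\in H})$. It is a $G^{(m)}$-system if $T_{\be_i}^{p_i^m}=\id$ for all $i$. Factors are identified with invariant $\sigma$-algebras.

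The group $\mM(X,U)$ of measurable maps $X\to U$ carries the topology of convergence in measure, and $\mM(X)=\mM(X,\T)$. We write $T_gf=f\circ T_g$ and $\partial_g=T_g-1$, and we let $\partial^nf$ be the map $(g_1,\dots,g_n)\mapsto\partial_{g_1}\cdots\partial_{g_n}f$. An abelian extension $Z\times_\rho U$ has the action $T_g(z,u)=(T_gz,u+\rho(g,z))$. We call $u$ its \emph{vertical coordinate}, and we write
\[S_{t,\phi}(z,u)=(tz,u+\phi(z)).\]
An element $v\in U$ is identified with the rotation $S_{\id,v}$.

\begin{defn}[Cubic measures and Host--Kra factors]
Let $X^{[n]}=X^{\{0,1\}^n}$. We write a point of $X^{[n+1]}$ as $(q,q')$, where $q$ and $q'$ are its restrictions to $\omega_{n+1}=0$ and $\omega_{n+1}=1$. Put $\mu^{[0]}=\mu$. If $\mu^{[n]}=\int\lambda\,dP_n(\lambda)$ is the ergodic decomposition for the diagonal action, put $\mu^{[n+1]}=\int\lambda\times\lambda\,dP_n(\lambda)$. The factor $Z_k(X)$ is characterized by the property that a bounded real function $f$ has $\E(f|Z_k(X))=0$ if and only if $\int\prod_\omega f(x_\omega)\,d\mu^{[k+1]}=0$. The system has \emph{order $\le k$} if $X=Z_k(X)$.
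\end{defn}

In \cite{Sh} this factor is called $Z_{<k+1}(X)$ and such systems are said to have order $<k+1$. One has $Z_j(X)=Z_{j-1}(X)\times_{\rho_j}U_j$ for compact abelian groups $U_j=U_j(X)$, the \emph{structure groups} of $X$.

Several related results are known. Candela and Szegedy \cite{CS1} showed that systems of finite order are compact nilspaces. For groups of bounded exponent, Jamneshan, Shalom and Tao \cite{JST2,JST3} constructed homogeneous extensions, in \cite{JST3} without enlarging the acting group. For general countable abelian groups, Ackelsberg, Jamneshan and Shalom \cite{AJS}, building on \cite{CGS}, describe systems of finite order in terms of orbit closures in nilpotent homogeneous spaces, and ask whether these orbit closures are homogeneous. None of these results is used below.

\section{Main results}
\subsection{$m$-extensions and finite dimensional groups}
We recall the terminology of \cite{Sh}. An \emph{$m$-extension} of a $G$-system $X$ is a $G^{(m)}$-system which has $X$ as a factor. A topological group is \emph{zero dimensional} if its points are separated by clopen sets. The \emph{finite dimensional} groups form the smallest class that contains the Lie groups and the zero dimensional groups and is stable under closed subgroups and extensions.

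\subsection{The Host--Kra group}
For a transformation $t$ of $X$ and a face $\alpha$ of $\{0,1\}^n$, let $t_\alpha$ apply $t$ to the coordinates in $\alpha$, and let $t^{[n]}$ apply it to all coordinates. The \emph{Host--Kra group} $\mG(X)$ consists of the measure preserving transformations $t$ such that, for every $n$, $t^{[n]}$ preserves $\mu^{[n]}$ and fixes every invariant set. Equivalently, $t_\alpha$ preserves $\mu^{[n]}$ for every $n$ and every face $\alpha$ of codimension one.

\begin{thm}[Structure theorem, {\cite[Theorem 2.12]{Sh}}]\label{main}
For every $k\ge0$ there is $m$, depending only on $k$, with the following property. Every ergodic $G$-system $X$ of order $\le k$ has an ergodic $m$-extension $Y$ with factors $Y_n$ such that:
\begin{enumerate}
\item The factors $Y_n$ increase, and $Y$ is their inverse limit.
\item The group $\mG(Y_n)$ is a finite dimensional $k$-step nilpotent Polish group. It has a closed, co-compact, zero dimensional subgroup $\Gamma_n$ such that $Y_n$ is isomorphic to $\mG(Y_n)/\Gamma_n$, equipped with a $\mG(Y_n)$-invariant Borel probability measure. Each $g\in G^{(m)}$ acts by left multiplication by an element of $\mG(Y_n)$.
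\end{enumerate}
\end{thm}

\subsection{The main steps, and other acting groups}
A transformation $t\in\mG(Z_{k-1}(X))$ lifts to $\mG(X)$ exactly when a certain cubic cocycle $c_t$ is a coboundary. The proof is organized around this equation.

\textbf{Step 1} (Theorem \ref{rigid}). Small cocycles with values in a Lie group are coboundaries, so there are only countably many cohomology classes. The lemma behind this also shows that $X$ is an inverse limit of finite dimensional systems of bounded exponent (Theorem \ref{approx}).

\textbf{Step 2} (Corollary \ref{kill}). One extension, which enlarges the acting group by a bounded amount, turns \emph{all} cocycles with values in profinite groups of a given exponent into coboundaries.

\textbf{Step 3} (Theorem \ref{lifting}). We only try to lift subgroups of countable index. Step 1 then handles the Lie part of a structure group, and Step 2 handles the profinite part. We prove the statement relative to a prescribed factor. Using the induction hypothesis a second time then repairs the base after Step 2 without creating new obstructions.

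\textbf{Step 4} (Theorem \ref{homog}). Ergodicity upgrades countable index to transitivity.

\medskip
Several of the tools have known sources. The lifting equation and the passage to open subgroups come from \cite[Section 10]{HK}. Cubic cocycles and their rigidity on compact nilspaces are due to Antol\'in Camarena and Szegedy \cite{ACS}; see also \cite[Section 4]{CS2}. Our two lemmas in Section \ref{rigid:sec} are relative versions of \cite[Lemma C.1]{BTZ} and of an argument of Eisner and Tao \cite{ET}. Enlarging the acting group in order to integrate multi-cocycles is an idea of \cite[Section 5]{Sh}, where it is applied to polynomial ones; related ways of trivializing cocycles appear in \cite{Sz,JST2}. Step 4 combines the topological model of \cite{JST1} and \cite[Section 8]{Sh} with dual functions, as used in \cite{HKM}. The main new points are the removal of all obstructions at once in Step 2 and the induction in Step 3.

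The proof also gives the following result, which is stated in \cite[Theorem 2.16]{Sh} conditionally on a conjecture. It is not needed for Theorem \ref{main}. Note that every countable abelian group is a quotient of $\Z^\omega$.

\begin{thm}\label{general}
Every ergodic $\Z^\omega$-system of order $\le k$ is a factor of an ergodic system $Y\cong\mG(Y)/\Gamma$ of order $\le k$, with $\Gamma$ closed, co-compact and zero dimensional.
\end{thm}

\section{Cubic cocycles and the lifting equation}
For $\phi\in\mM(X,U)$ put $d^{[n]}\phi(x)=\sum_\omega(-1)^{n-|\omega|}\phi(x_\omega)$.

\begin{defn}[Cubic cocycles]
Let $\mC^0(X,U)=\mM(X,U)$. For $n\ge1$, let $\mC^n(X,U)$ be the group of those $c\in\mM(X^{[n]},U)$ that are invariant under permutations of the $n$ directions and have the form
\begin{equation}\label{difference}
c(q,q')=F(q')-F(q),\qquad F\in\mM(X^{[n-1]},U).
\end{equation}
The cocycles $d^{[n]}\phi$ with $\phi\in\mM(X,U)$ are the \emph{coboundaries}.
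\end{defn}

Condition \eqref{difference} is equivalent to \emph{additivity}: $c(q,q')+c(q',q'')=c(q,q'')$ almost everywhere for $\int\lambda\times\lambda\times\lambda\,dP_{n-1}(\lambda)$. Indeed, given additivity, choose a typical point $q_\lambda$ measurably in $\lambda$ and put $F(q)=c(q_\lambda,q)$. In particular, a cocycle with values in a closed subgroup $V$ belongs to $\mC^n(X,V)$. Cocycles pull back to extensions, and we keep the same name for the pullback.

The main result of this section is the following.

\begin{thm}\label{rigid}
Let $K$ be a compact abelian Lie group and $n\geq1$. The coboundaries form an open subgroup of $\mC^n(X,K)$. By separability, this subgroup has countable index.
\end{thm}

\subsection{Derivatives of cocycles}
For $c\in\mC^n(X,U)$ and $t\in\mG(X)$ put $c_t=F\circ t^{[n-1]}-F$, so that
\begin{equation}\label{ct}
c_t(q')=c(q,t^{[n-1]}q')-c(q,q').
\end{equation}
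The first formula shows that $c_t\to0$ in measure as $t\to\id$. The second shows that $c_t$ does not depend on $F$.

We have $c_t\in\mC^{n-1}(X,U)$. Symmetry is clear from \eqref{ct}. For $n\ge2$, the function $c$ has the form \eqref{difference} in direction $n-1$ as well, and hence so does the right side of \eqref{ct}. That function is therefore additive in direction $n-1$. Restriction to the face $\omega_n=1$ sends ergodic components to ergodic components, so $c_t$ is additive.

Differentiating $c$ successively by $T_{g_n},\dots,T_{g_1}$ gives a function $Dc(g_1,\dots,g_n)\in\mM(X,U)$. Explicitly, with $\alpha_j=\{\omega_j=1\}$ and $\mathbf 1=(1,\dots,1)$,
\begin{equation}\label{D}
Dc(g_1,\dots,g_n)(x_{\mathbf 1})=\Big(\prod_{j=1}^n\big((T_{g_j})_{\alpha_j}-1\big)c\Big)(x).
\end{equation}
It follows that $Dc$ is symmetric in $g_1,\dots,g_n$ and is a \emph{multi-cocycle}, meaning that it satisfies $\sigma(g+h)=\sigma(g)+T_g\sigma(h)$ in each variable. Moreover,
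\begin{equation}\label{dictionary}
c=d^{[n]}\phi\quad\Longleftrightarrow\quad Dc=\partial^n\phi .
\end{equation}
Indeed, $D(d^{[n]}\phi)=\partial^n\phi$ by \eqref{D}. The map $D$ is injective by induction on $n$: if $c_{T_g}=0$ for all $g$, then $F$ is invariant and $c=0$.

\subsection{The lifting equation}
Let $X=Z\times_\rho U$ have order $\le k$, where $Z=Z_{k-1}(X)$. By (A3) there is $F\in\mM(Z^{[k]},U)$ such that $d^{[k]}u-F$ is invariant. Therefore $d^{[k+1]}u=F(q')-F(q)$. This function is an element $c$ of $\mC^{k+1}(Z,U)$, which we call \emph{the cocycle of $X$}. The next statement is a form of \cite[Lemma 10.6]{HK}.

\begin{prop}\label{criterion}
$\mG(X)=\{S_{t,\phi}: t\in\mG(Z),\ \phi\in\mM(Z,U),\ c_t=d^{[k]}\phi\}$.
\end{prop}
\begin{proof}
Let $s\in\mG(X)$ and $v\in U$. Choose a face $\alpha$ of codimension one and an edge $\beta$ in $\{0,1\}^{k+1}$ that meet in a single vertex. Both $s_\alpha$ and $v_\beta$ preserve $\mu^{[k+1]}$, by (A3). So does their commutator, which applies $r=[s,v]$ at that vertex only. Hence for bounded real $f$ the function $f'=f\circ r-f$ satisfies $\int\prod_\omega f'(x_\omega)\,d\mu^{[k+1]}=0$, and so $f'=0$. Thus $s$ commutes with $U$, which means that $s=S_{t,\phi}$. Here $t\in\mG(Z)$ by (A1). The map $(q,q')\mapsto(q,s^{[k]}q')$ preserves the identity $d^{[k+1]}u=c$, and this gives $c_t=d^{[k]}\phi$.

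Conversely, let $s=S_{t,\phi}$ be as in the statement. By (A1) it suffices to show that $s_\alpha$ preserves $\mu^{[n]}$ when $n\ge k+1$ and $\alpha=\{\omega_n=1\}$. Let $Q\subseteq X^{[n]}$ be the set on which $d^{[k+1]}u=c$ holds on every $(k+1)$-dimensional face. The nonempty fibers of $Q$ over $Z^{[n]}$ are cosets of the group $C\le U^{\{0,1\}^n}$ of configurations whose alternating sums vanish on all these faces. These configurations are the polynomials of degree $\le k$ in $\omega$, so $C$ is generated by the elements $v_\beta$ with $\beta$ of codimension $k$. By (A3), $\mu^{[n]}$ is therefore the unique $C$-invariant measure on $Q$ that projects to the cubic measure of $Z$.

The map $s_\alpha$ commutes with $C$, and $t_\alpha$ preserves the cubic measure of $Z$. It remains to check that $s_\alpha$ preserves the equations defining $Q$. On a face disjoint from $\alpha$ nothing changes. On a face half of which lies in $\alpha$, the two sides increase by $d^{[k]}\phi(q')$ and by $c_t(q')$. On a face inside $\alpha$, they increase by $d^{[k]}\phi(q')-d^{[k]}\phi(q)$ and by $c_t(q')-c_t(q)$.
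\end{proof}

In particular, $U$ is central in $\mG(X)$, and there are continuous homomorphisms $\mG(X)\to\mG(Z_j(X))$.

\subsection{The proof of Theorem \ref{rigid}}\label{rigid:sec}
We work relative to a factor $W$ of $X$, since this will be needed in Section \ref{approx:sec}. On the $H$-module $A=\mM(X)/\mM(W)$ put
\[
\|f\|_W=\big\|e\big(f(x)-f(x')\big)-1\big\|_{L^2(X\times_WX)}=\sqrt2\,\big\|e(f)-\E(e(f)|W)\big\|_2 .
\]
This quantity is subadditive, even and $H$-invariant, and it vanishes only at $0\in A$. When $W$ is trivial we write $\|f\|$.

\begin{lem}[Separation]\label{sep}
Let $n\ge1$ and $0\ne f\in A$ with $\partial^nf=0$. Then $\|f\|_W\ge2^{1-n}$. If $n=1$, then $\E(e(f)|W)=0$.
\end{lem}
\begin{proof}
If $\partial f=0$ in $A$, then $e(-f)\E(e(f)|W)$ is invariant and hence constant. The constant is zero, since $e(f)$ is not $W$-measurable, and so $\|f\|_W=\sqrt2$. Otherwise some $\partial_gf$ is nonzero, and by induction $2\|f\|_W\ge\|\partial_gf\|_W\ge2^{2-n}$.
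\end{proof}

\begin{lem}[Small multi-cocycles]\label{small}
Let $\sigma:H^n\to A$ be a multi-cocycle whose values all have norm at most $\varepsilon\le4^{-n}$. Then $\sigma=\partial^n\psi$ for some $\psi\in A$ with $\|\psi\|_W\le2^n\varepsilon$.
\end{lem}
\begin{proof}
First let $n=1$. The formula
\[R_gK(x,x')=e\big(\sigma(g)(x)-\sigma(g)(x')\big)K(T_gx,T_gx')\]
defines a unitary representation of $H$ on $L^2(X\times_WX)$, and $\|R_g1-1\|_2\le\varepsilon$ for all $g$. Let $K$ be the element of least norm in the closed convex hull of the orbit of $1$. It is $R$-invariant and Hermitian, and $\|K-1\|_2\le\varepsilon$.

Write $\mu=\int\mu_w\,dw$ over $W$. Then $K$ defines a self-adjoint Hilbert--Schmidt operator $K_w$ on each $L^2(\mu_w)$. The unitary $\eta\mapsto e(\sigma(g))\,\eta\circ T_g$ conjugates $K_{T_gw}$ to $K_w$. By ergodicity, the eigenvalues of $K_w$ and their multiplicities do not depend on $w$. For a set of $w$ of positive measure, $K_w$ is within $1/4$ of the projection onto the constants. Hence the largest eigenvalue is simple for almost every $w$.

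Choose a unit eigenvector $\xi$ for this eigenvalue, measurably in $w$. Then $e(\sigma(g))\,\xi\circ T_g$ equals $\xi$ times a $W$-measurable function of modulus one. So $|\xi|$ is invariant and equals $1$. Writing $\xi=e(-\psi)$, we get $\sigma=\partial\psi$ in $A$. Among the projections of rank one, $\xi\otimes\bar\xi$ is the closest to $K_w$ in Hilbert--Schmidt norm. Hence $\|\psi\|_W=\|\xi\otimes\bar\xi-1\|_2\le2\|K-1\|_2\le2\varepsilon$.

Now let $n>1$. By induction, $\sigma(g,\cdot)=\partial^{n-1}\psi_g$ with $\|\psi_g\|_W\le2^{n-1}\varepsilon\le1/4$. The element $\psi_{g+h}-\psi_g-T_g\psi_h$ is killed by $\partial^{n-1}$ and has norm at most $3\cdot2^{n-1}\varepsilon<2^{2-n}$. It vanishes by Lemma \ref{sep}. The case $n=1$ now gives $\psi$ with $\psi_g=\partial_g\psi$ and $\|\psi\|_W\le2^n\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
We may assume that $K$ is $\T$ or a cyclic subgroup of $\T$. Suppose that $\varepsilon=\|e(c)-1\|_2$ is small. By \eqref{D}, every value $f$ of $Dc$ satisfies $\|e(f)-1\|_2\le2^n\varepsilon$. Lemma \ref{small}, with $W$ trivial, gives $\psi\in\mM(X)$ with $\|\psi\|=O_n(\varepsilon)$ such that the values of $\kappa=Dc-\partial^n\psi$ are constants. After subtracting a constant from $\psi$ we have $\|e(\psi)-1\|_2=O_n(\varepsilon)$. Then $\kappa:H^n\to\T$ is additive in each variable and uniformly small, so $\kappa=0$. By \eqref{dictionary}, $c=d^{[n]}\psi$.

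If $K$ has finite order $N$, then $\partial^n(N\psi)=0$ and $\|N\psi\|=O_n(N\varepsilon)$. For small $\varepsilon$, Lemma \ref{sep} shows that $N\psi$ is constant. Subtracting another constant makes $\psi$ take values in $K$.
\end{proof}

\section{Approximation by finite dimensional systems}\label{approx:sec}
\begin{defn}[Bounded groups and systems]
Let $a\ge1$. A countable abelian group is \emph{$a$-bounded} if, modulo some finitely generated subgroup, it is a torsion group whose $p$-part is killed by $p^a$ for every prime $p$. A compact abelian group is $a$-bounded if its dual is. A system of finite order is $a$-bounded if it is a $G^{(a)}$-system and its structure groups are $a$-bounded.
\end{defn}

Say that a compact group $\Delta$ has \emph{exponent $a$} if it is a product of cyclic groups of prime power orders $p^j$ with $j\le a$. By duality and Pr\"ufer's theorem, $U$ is $a$-bounded if and only if it has a closed subgroup $\Delta$ of exponent $a$ such that $U/\Delta$ is a Lie group. Subgroups and quotients of $a$-bounded groups are $a$-bounded. An extension of an $a$-bounded group by a $b$-bounded group is $(a+b)$-bounded.

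\begin{thm}\label{approx}
Let $a_k=1+\sum_{j=1}^kj(j+1)$. Every $G$-system of order $\le k$ is generated by an increasing sequence of $a_k$-bounded factors.
\end{thm}

We first control the effect of adjoining functions to a factor.

\begin{lem}\label{adjoin}
Let $X$ have finite order, and let $W$ be a factor whose structure groups are $a$-bounded. Suppose that $X$ is generated by $W$ and an $H$-invariant $b$-bounded subgroup $B\le\mM(X)/\mM(W)$ which is killed by $\partial^n$. Then the structure groups of $X$ are $(a+nb)$-bounded.
\end{lem}
\begin{proof}
Adjoining the subgroups $\{f\in B:\partial^jf=0\}$ for $j=1,\dots,n$ in turn, we reduce to the case $n=1$. Since $\mM(W)$ is divisible, $B$ lifts to a subgroup of $\mM(X)$. This defines a map $w$ from $X$ to $K=\widehat B$ whose derivatives are $W$-measurable. By Lemma \ref{sep}, $w$ is Haar distributed and independent of $W$. Thus $X=W\times_\sigma K$.

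The group $K$ acts on $Z_j(X)$ by automorphisms, with fixed factor $Z_j(X)\cap W=Z_j(W)$. By (A5), the automorphisms of $Z_j(X)$ that are trivial on $Z_j(W)$ form a quotient of $K$. This group contains the kernel of the homomorphism $U_j(X)\to U_j(W)$ of Lemma \ref{factors}. So the kernel is $b$-bounded, and $U_j(X)$ is $(a+b)$-bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
The case $k=0$ is trivial. Let $X=Z\times_\rho U$ with $Z=Z_{k-1}(X)$. By induction, $Z$ is generated by increasing $a_{k-1}$-bounded factors $W_N$. Fix $\chi\in\widehat U$ and put $f=\chi(u)$.

We claim that the values of $\partial^{k+1}f$ tend to zero in the norm $\|\cdot\|_{W_N}$, uniformly, as $N\to\infty$. The function $d^{[k+1]}f$ is measurable with respect to $Z^{[k+1]}$. So, given $\varepsilon>0$, for large $N$ there is $c'\in\mM(W_N^{[k+1]})$ with $\|e(d^{[k+1]}f)-e(c')\|_2\le\varepsilon$. Apply the operator in \eqref{D} to $d^{[k+1]}f$ and to $c'$. For every value $h$ of $\partial^{k+1}f$, we find that $e(h(x_{\mathbf1}))$ is within $2^{k+1}\varepsilon$ of $L^2(W_N^{[k+1]})$. Conditional expectation on $q'$ maps $L^2(W_N^{[l+1]})$ into $L^2(W_N^{[l]})$, by the mean ergodic theorem. Iterating, conditional expectation on $x_{\mathbf 1}$ maps $L^2(W_N^{[k+1]})$ into $L^2(W_N)$. Hence $e(h)$ is within $2^{k+1}\varepsilon$ of $L^2(W_N)$, which proves the claim.

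By Lemma \ref{small}, for some $N$ there is $\psi\in\mM(X)$ with $\|\psi\|_{W_N}<2^{-k}$ such that $\partial^{k+1}(f-\psi)$ takes values in $\mM(W_N)$. Then $\partial^{k+1}\psi$ takes values in $\mM(Z)$ and $\|\psi\|_Z<2^{-k}$, so $\psi\in\mM(Z)$ by Lemma \ref{sep}. Doing this for every $\chi$, we obtain functions $f_1,f_2,\dots$ of the form $f-\psi$ that generate $X$ over $Z$. Choose $N(n)\uparrow\infty$ so that $\partial^{k+1}f_1,\dots,\partial^{k+1}f_n$ take values in $\mM(W_{N(n)})$. Let $X_n$ be the factor generated by $W_{N(n)}$ and $f_1,\dots,f_n$. These factors increase and generate $X$.

Let $B\le\mM(X_n)/\mM(W_{N(n)})$ be generated by the translates of $f_1,\dots,f_n$. Since $(1+\partial_{\be_i})^{p_i}=1$, the operator $p_i\partial_{\be_i}$ is a multiple of $\partial_{\be_i}^2$. So $p_i^k\partial_{\be_i}$ is a multiple of $\partial_{\be_i}^{k+1}$ and kills $B$. Modulo $\langle f_1,\dots,f_n\rangle$, the group $B$ is generated by the subgroups $\partial_{\be_i}B$. Thus $B$ is $k$-bounded, and Lemma \ref{adjoin} completes the proof.
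\end{proof}

\section{Extensions that trivialize cocycles}
\begin{prop}\label{integrate}
Let $Z$ be a $G^{(a)}$-system, let $C$ be cyclic of order $p^j$ with $p$ prime and $j\le a$, and let $c\in\mC^n(Z,C)$ with $n\geq 1$. Then $c$ is a coboundary on some extension of $Z$ which is a $G^{((n+1)a)}$-system.
\end{prop}
\begin{proof}
We first solve the equation for the free group $H$, ignoring ergodicity. Let $\beta$ range over the elements of $H$ with nonnegative coordinates, and let $|\beta|$ be the sum of the coordinates. For $|\beta|=n$, let $\phi_\beta$ be the value of the symmetric map $Dc$ at a tuple of basis vectors with sum $\beta$. A cocycle $\sigma$ satisfies $\partial_h\sigma(g)=\partial_g\sigma(h)$, so
\begin{equation}\label{closed}
\partial_{\be_l}\phi_{\beta+\be_i}=\partial_{\be_i}\phi_{\beta+\be_l}\qquad(i,l\in I)
\end{equation}
when $|\beta|=n-1$. Suppose that \eqref{closed} holds for all $|\beta|=r$ on some extension of $Z$. Take the product of this extension with $\prod_{|\beta|=r}C$, and define
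\[T_{\be_i}\big(x,(y_\beta)\big)=\big(T_{\be_i}x,(y_\beta+\phi_{\beta+\be_i}(x))\big).\]
These maps commute by \eqref{closed}, so they define an action of $H$. The new coordinates $\phi_\beta=y_\beta$ satisfy $\partial_{\be_i}\phi_\beta=\phi_{\beta+\be_i}$, which gives \eqref{closed} for $|\beta|=r-1$. After $n$ steps we reach a function $\phi=\phi_0$ such that $\partial^n\phi=Dc$ on tuples of basis vectors. Both sides are multi-cocycles, so they agree everywhere.

Pass to the factor generated by $Z$ and $\phi$. If $h\in H$ acts trivially on $Z$, then $\partial_h^n\phi=Dc(h,\dots,h)=0$. Modulo $p^a$, the polynomial $x^{p^a}-1$ is divisible by $(x-1)^2$, and by iteration $x^{p^{an}}-1$ is divisible by $(x-1)^n$. Hence $T_h^{p^{an}}$ fixes $\phi$ and its translates, and so it is the identity. Thus the order of $T_{\be_i}$ divides $p_i^ap^{an}$.

Whenever $p_i\neq p$, replace $T_{\be_i}$ by $T_{\be_i}^{N_i}$, where $N_i\equiv1\pmod{p_i^a}$ and $N_i\equiv0\pmod{p^{an}}$. This gives an action of $G^{((n+1)a)}$ that is unchanged on $Z$. The identity $\partial^n\phi=Dc$ persists, because $Dc(g_1,\dots,g_n)$ depends only on how $g_1,\dots,g_n$ act on $Z$. Finally, pass to an ergodic component and apply \eqref{dictionary}.
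\end{proof}

\begin{cor}\label{kill}
Let $E_1\subseteq E_2\subseteq\cdots$ be $a$-bounded factors of order $\le k-1$ of a system $\Omega$. After replacing $\Omega$ by an extension, there are $(k+1)a$-bounded factors $E_1'\subseteq E_2'\subseteq\cdots$ of order $\le k-1$, with $E_n\subseteq E_n'$, such that the following holds. If $\Delta$ has exponent $a$, then every cocycle in $\mC^k(E_n,\Delta)$ is a coboundary on $E_n'$.
\end{cor}
\begin{proof}
Working coordinate by coordinate, it suffices to treat the cyclic groups $C$ of Proposition \ref{integrate}. By Theorem \ref{rigid}, each $\mC^k(E_n,C)$ has countably many classes modulo coboundaries. Choose a representative $c$ of each class, and solve $d^{[k]}\phi=c$ by Proposition \ref{integrate}. By (A5), these countably many solutions can be realized on one extension of $\Omega$. Let $E_n'$ be the factor generated by $E_n$ and the solutions obtained from $E_1,\dots,E_n$. It is a $G^{((k+1)a)}$-system.

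Regard a solution $\phi$ as a map into $\T$. The function $d^{[k]}\phi$ is measurable with respect to $Z_{k-1}(\Omega)^{[k]}$. By the conditional independence in (A2),
\[\prod_\omega\big|\E(e(\phi)|Z_{k-1}(\Omega))\big|(x_\omega)=1.\]
So $\phi$ is $Z_{k-1}(\Omega)$-measurable, and $E_n'$ has order $\le k-1$. The translates of the solutions generate an $a$-bounded subgroup of $\mM(E_n')/\mM(E_n)$ that is killed by $\partial^k$. By Lemma \ref{adjoin}, the structure groups of $E_n'$ are $(k+1)a$-bounded.
\end{proof}

\section{Proof of Theorem \ref{main}: lifting}
\begin{defn}[Large subgroups]
Let $X$ have finite order. A subgroup $L\le\mG(X)$ is \emph{large} if, for every $j\geq1$, its image in $\mG(Z_j(X))$ meets $U_j(X)$ in a subgroup of countable index in $U_j(X)$.
\end{defn}

A subgroup of countable index in a large group is large. If $X$ has order $\le k$, then $L$ is large if and only if its image in $\mG(Z_{k-1}(X))$ is large and $L\cap U_k(X)$ has countable index in $U_k(X)$.

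For a factor $W$ of $Y$ and $L\le\mG(W)$, let $L[Y]$ be the group of those $s\in\mG(Y)$ that preserve the factor $W$ and induce on it an element of $L$.

\begin{thm}\label{lifting}
For all $k\ge0$ and $a\ge1$ there is $b=b(k,a)\ge a$ with the following property. Let $X_1\subseteq X_2\subseteq\cdots$ be $a$-bounded factors of order $\le k$ of a system $\Omega$. For each $n$, let $W_n$ be a factor of $X_n$ and let $L_n\le\mG(W_n)$ be large. After replacing $\Omega$ by an extension, there are $b$-bounded factors $Y_1\subseteq Y_2\subseteq\cdots$ of order $\le k$ such that $X_n\subseteq Y_n$ and $L_n[Y_n]$ is large for every $n$.
\end{thm}
\begin{proof}
For $k=0$ take $b=a$. For $k\ge1$ put
\[a'=b(k-1,a),\qquad b=b\big(k-1,(k+1)a'\big).\]
We construct three increasing sequences $E_n\subseteq E_n'\subseteq E_n''$ of factors of order $\le k-1$. Each construction is carried out for all $n$ at once, and we drop $n$ from the notation.

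Write $X=Z\times_\rho U$ with $Z=Z_{k-1}(X)$, and let $c$ be the cocycle of $X$. Put $W_0=Z_{k-1}(W)$ and $U_W=U_k(W)$. By Lemma \ref{factors} there is a surjection $\pi:U\to U_W$, and we may assume that $\pi(u)$ is the vertical coordinate of $W$. The cocycle of $W$ is then $\pi c$. The group $V=\ker\pi$ is $a$-bounded. Fix $\Delta\le V$ of exponent $a$ such that $V/\Delta$ is a Lie group.

\smallskip
\emph{The base.} The image $L_0$ of $L$ in $\mG(W_0)$ is large. The induction hypothesis, applied to $W_0\subseteq Z$, gives an $a'$-bounded factor $E\supseteq Z$ such that $L_0[E]$ is large.

\smallskip
\emph{The Lie part.} Let $\mP$ be the group of transformations $S_{t,\psi}$ of $E\vee W=E\times U_W$ such that $t\in L_0[E]$ and $S_{t,\psi}$ induces an element of $L$ on $W$. Every $t\in L_0[E]$ occurs in this way. By Proposition \ref{criterion} for $W$, each element of $\mP$ satisfies $\pi c_t=d^{[k]}\psi$.

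Let $\mP'\le\mP$ be the subgroup of elements that are induced by an element of $\mG(E\times U/\Delta)$. By Lemma \ref{factors} and Proposition \ref{criterion}, $S_{t,\psi}\in\mP'$ if and only if there is $\phi_0\in\mM(E,U)$ with
\begin{equation}\label{modDelta}
\pi\phi_0=\psi\qquad\text{and}\qquad c_t-d^{[k]}\phi_0\in\mC^k(E,\Delta).
\end{equation}
We claim that $\mP'$ is open in $\mP$. Choose a Borel section $\tau:U_W\to U$ of $\pi$ with $\tau(v)\to0$ as $v\to0$. The cocycle $c_t-d^{[k]}(\tau\circ\psi)$ takes values in $V$, and it tends to zero in measure as $S_{t,\psi}\to\id$. By Theorem \ref{rigid}, its image in $\mC^k(E,V/\Delta)$ is a coboundary when $S_{t,\psi}$ is close to the identity. We can then add a $V$-valued function to $\tau\circ\psi$ to obtain \eqref{modDelta}. This proves the claim.

Since $\mP$ is separable, $\mP'$ has countable index. Its image $L'$ in $L_0[E]$ therefore has countable index too, and so $L'$ is large.

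\smallskip
\emph{The profinite part.} Corollary \ref{kill} gives a $(k+1)a'$-bounded factor $E'\supseteq E$ on which every cocycle in $\mC^k(E,\Delta)$ is a coboundary. The induction hypothesis, now applied to $E\subseteq E'$ and $L'$, gives a $b$-bounded factor $E''\supseteq E'$ such that $L'[E'']$ is large.

\smallskip
\emph{Conclusion.} Put $Y=E''\vee X$. By Lemma \ref{factors}, $Y=E''\times_\rho U$ has order $\le k$, its factor $Z_{k-1}(Y)$ is $E''$, and its cocycle is $c$. In particular, $Y$ is $b$-bounded.

Let $\tilde t\in L'[E'']$, and let $t\in L'$ be the transformation that it induces on $E$. Choose $\psi$ with $S_{t,\psi}\in\mP'$, and choose $\phi_0$ as in \eqref{modDelta}. By the choice of $E'$, there is $\phi_1\in\mM(E',\Delta)$ with $c_t=d^{[k]}(\phi_0+\phi_1)$. Since $c$ is pulled back from $E$, we have $c_{\tilde t}=c_t$. So $S_{\tilde t,\phi_0+\phi_1}\in\mG(Y)$ by Proposition \ref{criterion}. This transformation lies in $L[Y]$, because $\pi(\phi_0+\phi_1)=\psi$.

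Thus the image of $L[Y]$ in $\mG(E'')$ contains the large group $L'[E'']$. Also, $L[Y]\cap U=\pi^{-1}(L\cap U_W)$ has countable index in $U$. Hence $L[Y]$ is large.
\end{proof}

\section{The identification of $Y$ with $\mG(Y)/\Gamma$}
\begin{thm}\label{homog}
Let $Y$ have order $\le k$, and suppose that $\mG=\mG(Y)$ is large. Then $\mG$ has a closed, co-compact, zero dimensional subgroup $\Gamma$ such that $Y$ is $\mG$-equivariantly isomorphic to $\mG/\Gamma$ with an invariant Borel probability measure. If $Y$ is $a$-bounded for some $a$, then $\mG$ is finite dimensional.
\end{thm}
\begin{proof}
Write $Z_j=Z_j(Y)$ and $U_j=U_j(Y)$. Let $\theta_j:\mG\to\mG(Z_j)$ be the natural homomorphism, and put $\mN_j=\ker\theta_j$ and $\mH_j=\theta_j^{-1}(U_j)$. These subgroups are closed, and
\[\mG=\mN_0\ge\mH_1\ge\mN_1\ge\dots\ge\mH_k\ge\mN_k=\{\id\}.\]
The group $U_j'=\theta_j(\mH_j)$ is analytic and has countable index in $U_j$. By (A6), it is open in $U_j$ and $\mH_j/\mN_j\cong U_j'$ as topological groups.

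\smallskip
\emph{Finite dimension.} An element of $\mN_{j-1}$ acts on $Z_j$ as $S_{\id,\phi}$ with $\partial^j\phi=0$. For each $\chi\in\widehat U_j$, sending this element to $\chi\phi$ modulo constants is a continuous homomorphism. Its image is discrete by Lemma \ref{sep}. The common kernel of these homomorphisms is $\mH_j$, so $\mN_{j-1}/\mH_j$ is zero dimensional. If $Y$ is $a$-bounded, then each $U_j'$ is finite dimensional, and hence so is $\mG$.

\smallskip
\emph{A topological model.} Let $\mA_j$ be the $C^*$-algebra of those $f\in L^\infty(Z_j)$ for which $s\mapsto f\circ s$ is continuous from $\mG$ to $L^\infty$. Let $\widehat Z_j$ be its spectrum. This is a compact Hausdorff space with a continuous $\mG$-action and an invariant Radon probability measure.

A \emph{dual function} on $Z_j$ is a function of the form
\[f(x_{\mathbf 0})=\E\Big(\prod_{\omega\neq\mathbf 0}f_\omega(x_\omega)\,\Big|\,x_{\mathbf 0}\Big),\]
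where the expectation is taken on $Z_j^{[j+1]}$ and $|f_\omega|\le1$. For $t\in\mG(Z_j)$, the function $f\circ t$ is the dual function of the $f_\omega\circ t$. Any two coordinates of the cubic measure are independent, because their joint law is invariant under $T_g\times\id$. Therefore
\begin{equation}\label{dual}
\|f\circ t-f\|_\infty\le\sum_{\omega\ne\mathbf 0}\|f_\omega\circ t-f_\omega\|_1 ,
\end{equation}
and so $f\in\mA_j$. By the definition of $Z_j$, no nonzero bounded function on $Z_j$ is orthogonal to all dual functions. So the dual functions generate the $\sigma$-algebra of $Z_j$, and $\mA_j$ is dense in $L^2(Z_j)$. Thus $\widehat Z_j$ and $Z_j$ have the same measure algebra.

\smallskip
\emph{Transitivity.} The space $\widehat Z_0$ is a point. Suppose that $\mG$ acts transitively on $\widehat Z_{j-1}$. The group $U_j$ commutes with $\theta_j(\mG)$, so it preserves $\mA_j$. It acts continuously on $\mA_j$, since $\theta_j:\mH_j\to U_j$ is open. Its fixed algebra is $\mA_{j-1}$, so $\widehat Z_j/U_j=\widehat Z_{j-1}$. Hence $\mG\times U_j$ acts transitively on $\widehat Z_j$. In particular, the compact space $\widehat Z_j$ is a continuous image of a Polish space, and so it is metrizable.

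The finite group $U_j/U_j'$ permutes the $\mG$-orbits in $\widehat Z_j$ transitively. So there are finitely many orbits, and these analytic sets all have the same measure. Each is invariant under every $T_g$. By ergodicity there is only one orbit.

Let $\Gamma$ be the stabilizer of a point $y\in\widehat Z_k$. By Effros' theorem (A6), $\mG/\Gamma$ is homeomorphic to $\widehat Z_k$. This gives the required isomorphism, and shows that $\Gamma$ is closed and co-compact.

\smallskip
\emph{The stabilizer.} Give $\theta_j(\Gamma)$ the topology of $\mG(Z_j)$. We show by induction on $j$ that its identity has a base of clopen neighborhoods. The case $j=0$ is trivial, and the case $j=k$ completes the proof.

The elements of $\theta_j(\Gamma)$ have the form $S_{t,\phi}$ with $t\in\theta_{j-1}(\Gamma)$ and $\partial^j\phi=Dc_t$, where $c$ is the cocycle of $Z_j$. Fix a finite set $\Sigma\subseteq\widehat U_j$ and $0<\varepsilon<2^{-j}$. Let $N$ be a sufficiently small clopen neighborhood of the identity in $\theta_{j-1}(\Gamma)$. For $t\in N$ and $\chi\in\Sigma$, the multi-cocycle $\partial^j(\chi\phi)$ is uniformly small by \eqref{D}. Lemma \ref{small} gives $\psi$ with $\|\psi\|\le\varepsilon$ and $\partial^j(\chi\phi-\psi)=0$ modulo constants. By Lemma \ref{sep}, either $\|\chi\phi\|\le\varepsilon$ or $\|\chi\phi\|>2^{-j}$. Hence
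\[\{S_{t,\phi}\in\theta_j(\Gamma):t\in N,\ \|\chi\phi\|\le\varepsilon\text{ for all }\chi\in\Sigma\}\]
is a clopen neighborhood of the identity.

Suppose that these sets do not form a base. Then there are $\gamma_n=S_{t_n,\phi_n}\in\theta_j(\Gamma)$, staying away from the identity, with $t_n\to\id$ and $\|\chi\phi_n\|\to0$ for every $\chi$. So $\phi_n-v_n\to0$ in measure for suitable constants $v_n\in U_j$, and a subsequence of $(\gamma_n)$ converges to a rotation $v\neq0$. The $\gamma_n$ fix the image $y_j$ of $y$ in $\widehat Z_j$. By \eqref{dual}, $f(vy_j)=f(y_j)$ for every dual function $f$ on $Z_j$. Apply this to the dual functions $f\circ s$ with $s\in\mG$. Since $\mG$ is transitive and commutes with $v$, we get $f\circ v=f$ for every dual function $f$. Thus $v=0$, a contradiction.
\end{proof}

\subsection{Conclusion of the proofs}
\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{approx}, $X$ is generated by increasing $a_k$-bounded factors $X_n$. Apply Theorem \ref{lifting} with $\Omega=X$ and every $W_n$ trivial, and put $m=b(k,a_k)$. We obtain increasing $m$-bounded factors $Y_n\supseteq X_n$ of order $\le k$ whose Host--Kra groups are large. Together they generate an ergodic $G^{(m)}$-system $Y$ which extends $X$. This proves (1). Part (2) follows from Theorem \ref{homog} and (A4).
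\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $H=\Z^\omega$, and run the proof of Theorem \ref{lifting} with constant sequences, with no boundedness conditions, and with $\Delta=V$. Theorem \ref{homog} then gives the result. We only have to replace Corollary \ref{kill}. That is, given $E$ of order $\le k-1$, we need an extension $E'$ of order $\le k-1$ on which every $c\in\mC^k(E,V)$ is a coboundary.

The first paragraph of the proof of Proposition \ref{integrate} works for any compact abelian group $C$. So the proof of Corollary \ref{kill} gives systems $E=E^0\subseteq E^1\subseteq\cdots$ of order $\le k-1$ such that, for every closed subgroup $C\le\T$, every cocycle in $\mC^k(E^r,C)$ is a coboundary on $E^{r+1}$. Let $E'$ be their inverse limit. The homomorphism
\[d^{[k]}:\bigcup_r\mM(E^r)\to\bigcup_r\mC^k(E^r,\T)\]
is onto, and its kernel is divisible. Indeed, let $d^{[k]}f=0$ and choose a measurable $f'$ with $Nf'=f$. Then $d^{[k]}f'=d^{[k]}\phi$ for some $\phi$ with $N\phi=0$, so $f'-\phi$ lies in the kernel and $N(f'-\phi)=f$. Hence $d^{[k]}$ has an additive right inverse. Applying it to $\chi c$ for $\chi\in\widehat V$ gives a homomorphism $\widehat V\to\mM(E')$. By duality, this is a map $\phi\in\mM(E',V)$ with $d^{[k]}\phi=c$.
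\end{proof}

\appendix
\section{Background}\label{background}
Facts (A1)--(A4) are from Sections 3--6 of \cite{HK}. They hold for all countable abelian groups with the same proofs; see \cite[Appendix A]{BTZ} and \cite[Appendix A]{JST2}.

\begin{enumerate}[(\textrm{A}1)]
\item The measure $\mu^{[n]}$ is invariant under the symmetries of the cube, and its marginal on an $l$-dimensional face is $\mu^{[l]}$. Factor maps send cubic measures to cubic measures.

\item The factors $Z_k(X)$ increase with $k$ and are preserved by automorphisms, and $Z_0(X)$ is trivial. If $W$ is a factor of $X$ and $f\in L^2(W)$, then $\E(f|Z_k(X))=\E(f|Z_k(W))$. In particular, $Z_k(W)=W\cap Z_k(X)$. Under $\mu^{[k+1]}$, for bounded $f_\omega$,
\[\E\Big(\bigotimes_\omega f_\omega\,\Big|\,Z_k(X)^{[k+1]}\Big)=\bigotimes_\omega\E(f_\omega|Z_k(X)).\]

\item If $X$ has order $\le k$ with $k\ge1$, then $X=Z\times_\rho U$, where $Z=Z_{k-1}(X)$, $U$ is a compact abelian group, and $d^{[k]}\rho(g,\cdot)=\partial_gF$ for some $F\in\mM(Z^{[k]},U)$ and all $g$. If $v\in U$ and $\beta$ is a face of codimension $k$ in $\{0,1\}^n$, then $v_\beta$ preserves $\mu^{[n]}$. (For $n=k$ the last claim follows from (A2). It passes from $n$ to $n+1$ because $v_\beta$ commutes with the diagonal action.)

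\item The group $\mG(X)$ contains every $T_g$ and is closed in the Polish group of measure preserving transformations with the weak topology. If $X$ has order $\le k$, then $\mG(X)$ is $k$-step nilpotent. On an abelian extension, convergence of $S_{t,\phi}$ means weak convergence of $t$ together with convergence of $\phi$ in measure.

\item If a compact abelian group $K$ acts on a system $X$ by automorphisms, with fixed factor $W$, then $X$ is an abelian extension of $W$ by a quotient $K'$ of $K$; see \cite[Chapter 3]{Gl}. Every automorphism $s$ of $X$ that is trivial on $W$ lies in $K'$, because $u\circ s-u$ is invariant. Countably many extensions of factors of a system $\Omega$ can be realized inside one extension of $\Omega$, namely an ergodic component of their relatively independent joining.

\item An analytic subgroup of countable index in a Polish group is open, and a continuous surjective homomorphism of Polish groups is open; both follow from Pettis' theorem \cite[Theorem 9.9]{Ke}. If a Polish group $\mG$ acts continuously and transitively on a compact metric space, then this space is homeomorphic to the quotient of $\mG$ by a stabilizer \cite{Ef}.
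\end{enumerate}

We also use the following consequence of (A2).

\begin{lem}\label{factors}
Let $X=Z\times_\rho U$ have order $\le k$, where $Z=Z_{k-1}(X)$, and let $c$ be its cocycle.
\begin{enumerate}[(i)]
\item If $W$ is a factor of $X$, then $U$ acts on $W$ through a continuous surjective homomorphism $\pi:U\to U_k(W)$. The coordinate $u$ can be chosen so that $\pi(u)$ is the vertical coordinate of $W$.
\item Suppose that $X$ and $E$ are factors of a system $\Omega$, that $E\supseteq Z$ has order $\le k-1$, and that $V\le U$ is closed. Then the factor $Y$ generated by $E$ and $u\bmod V$ is $E\times_\rho U/V$. It has order $\le k$, it satisfies $Z_{k-1}(Y)=E$, and its cocycle is $c\bmod V$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $w$ be the vertical coordinate of $W$ over $Z_{k-1}(W)$. Its derivatives are $Z$-measurable. So for $v\in U$ the function $w\circ v-w$ is invariant, and equals a constant $\pi(v)$. If a character $\chi$ vanishes on $\pi(U)$, then $\chi(w)$ is measurable with respect to $Z\cap W=Z_{k-1}(W)$, so $\chi=0$. Thus $\pi$ is onto. Finally, $w-\pi(u)$ is $Z$-measurable, and we add a measurable lift of it to $u$.

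(ii) By (A2), $\E(e(\chi(u))|Z_{k-1}(\Omega))=0$ for every nonzero $\chi\in\widehat U$. So $u$ is Haar distributed and independent of $Z_{k-1}(\Omega)$, which contains $E$. Hence $Y=E\times_\rho U/V$ and $Y\cap Z_{k-1}(\Omega)=E$. Moreover $Y\subseteq Z_k(\Omega)$, and $d^{[k+1]}u=c$ still holds by (A1).
\end{proof}

\end{document}
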